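# Absence of single scatterer saturation in the conductance fluctuations of three dimensional conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise in heavily doped Si has been interpreted as showing that one moving scatterer changes the conductance of a three dimensional phase coherent region by $\delta G_1\sim e^2/h$. The proposed causes were correlations among Feynman paths, either intrinsic to 3D or due to the metal-insulator transition. We prove that neither can sustain such saturation in the Anderson model when the site energies contain a Lorentzian component, however weak. The mean square of $\delta G_1$ tends to zero as the coherent region grows, at every disorder strength and every Fermi energy, including a mobility edge. The proof uses no perturbation theory. For arbitrary independent disorder with a uniform dephasing rate, we also show that a bounded conductance variance forces $\langle(\delta G_1)^2\rangle=O(\ln L_\phi/L_\phi)$ in a 3D diffusive metal.

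PACS numbers: 72.70.+m, 72.15.Rn, 73.23.-b

---

The conductance $G$ of a phase coherent disordered metal changes by about $e^2/h$ when its impurities are rearranged [1]. If the impurities move, these universal conductance fluctuations (UCF) appear as low frequency noise. The size of this noise is set by the change $\delta G_1$ due to a single scatterer. For a 3D region of side $L$ and mean free path $l$, the standard result is $\langle(\delta G_1)^2\rangle\sim(e^2/h)^2(k_Fl)^{-2}\,l/L$ [2]. It is the leading term of an expansion for a good metal.

The sensitivity has also been studied in insulators [3] and in weakly connected grains, where it reaches $e^2/h$ when only a few channels remain open [4]. Ghosh and Raychaudhuri [5] measured saturated UCF in bulk Si:P and Si:P,B. They inferred $\langle(\delta G_1)^2\rangle\approx(e^2/h)^2$, nearly a hundred times the prediction. They attributed this to correlated Feynman paths, and asked whether the correlation is intrinsic to 3D or reflects the nearby transition. Perturbation theory cannot decide this. Recent mathematical work on the 3D Anderson model treats the spectrum and diffusion at weak disorder [6,7]. We know of no earlier proof that $\delta G_1$ vanishes in the metal or at the transition.

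In this paper we give such a proof. It goes beyond the existing theory in three respects. (1) All correlations among paths are kept. (2) Nothing is assumed about the phase diagram, so the metal, the insulator and the critical point are covered together. (3) The bound is uniform in the shape of the region and in the applied voltages.

We take $H=H_0+V$ on $\mathbb Z^d$. Here $H_0$ consists of real nearest neighbour hopping and any real random potential with a translation invariant distribution. The energies $V_x$ are independent of each other and of $H_0$, and are Lorentzian with half width $\gamma>0$ [8]. A site is *open* if $V_x$ is replaced by $-i\gamma$, which attaches a one channel reservoir to it. Otherwise it is *closed*. If $R=(H-E)^{-1}$ is the resulting Green function, then $S=1+2i\gamma R$, restricted to the open sites, is symmetric and unitary.

The sample is a finite set $\Lambda$ of $N$ closed sites, of which $N_s$ have a neighbour outside. The remaining sites form the open set $A$. They carry prescribed voltages $\varphi_i\in[0,1]$, finitely many of them nonzero. In units of $e^2/h$,

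$$G=\tfrac12\sum_{i,j\in A}|S_{ij}|^2(\varphi_i-\varphi_j)^2=\mathrm{Tr}\,\varphi^2-\mathrm{Tr}\,\varphi S^\dagger\varphi S. \tag{1}$$

This is the dissipated power. It is the two terminal Landauer conductance when $\varphi$ takes only the values 0 and 1. Let $\delta G_1$ be the change of $G$ when $V_x$ is drawn afresh at a uniformly chosen $x\in\Lambda$. Our main result is that **for every $d$, $E$, $\gamma$ and $H_0$ as above,**

$$\sup_\varphi\,\langle(\delta G_1)^2\rangle\to0\qquad\text{as}\qquad N_s/N\to0. \tag{2}$$

This covers a cube with guard electrodes on its sides, and a thick wide slab. It also covers a macroscopic crystal with dilute open sites acting as inelastic centres, which models the situation of Ref. [5].

The motion of a scatterer is included. Suppose a few energies are shifted by fixed amounts. The shifted Lorentzian density is bounded by a constant times the original one. Compare both conductances with the average of $G$ over these energies. The Efron-Stein inequality [9] then bounds the mean square change by a constant times the sum of the single site changes.

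To prove (2) we open a sparse set of Büttiker probes [10] inside the sample and close them one at a time. While the probes are numerous, the amplitude that governs $\delta G_1$ is small. We show that it can grow only at the expense of a monotone quantity that converges in large samples. The equivalence of a single probe to a phase average is known [11]. A continuous interpolation of Lorentzian disorder appears in Ref. [12], and optimized voltages on a transmission network are used in Ref. [7].

Below, $C$ and the constants implied by $\lesssim$ are absolute. A prime on $S$, $t$ or $\xi$ denotes the value after a closing, and $\delta$ the change.

We begin with the effect of closing one site. For an open site $y$ put $r_y=S_{yy}$ and $t_y=1-|r_y|^2$. Let $v_y$ be column $y$ of $S$ with its diagonal entry set to zero, and let $u_y=v_y/\sqrt{t_y}$, a unit vector. Sites with $t_y=0$ stay decoupled and contribute nothing. The rank one resolvent formula gives, on the remaining open sites,

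$$S'=S+\chi\,u_yu_y^T,\qquad \chi=\frac{t_yz}{1-zr_y},\qquad z=\frac{V_y+i\gamma}{V_y-i\gamma}. \tag{3}$$

Here $|\chi-r_y^*|=1$, and $z$ is uniform on the unit circle. Averages over $V_y$ are therefore

$$\langle\chi^n\rangle_y=0\ \ (n\ge1),\qquad\langle|\chi|^2\rangle_y=t_y,\qquad\langle|\chi|^2\chi\rangle_y=t_yr_y^*. \tag{4}$$

In particular, $S$ is a martingale under closing.

For voltages $p\in[0,1]$ on the open sites, equal to $\varphi$ on $A$, define

$$Q(v)=\Big(p-\frac{v^\dagger pv}{\|v\|^2}\Big)v,\qquad\beta_x=Q(v_x)^TS^\dagger Q(v_x),$$

with $Q(0)=0$. If $\|\tilde v\|\ge\|v\|$, the two subtracted means differ by at most $2\|v-\tilde v\|/\|\tilde v\|$. Hence $\|Q(v)-Q(\tilde v)\|\le3\|v-\tilde v\|$.

Suppose $x$ is the only open site of $\Lambda$. Unitarity shows that $\tilde S=S_{AA}+r_x^*u_xu_x^T$ satisfies $\tilde S^\dagger u_x=0$. Inserting $S'=\tilde S+(\chi-r_x^*)u_xu_x^T$ in (1) gives $G=\text{const}-2\,\mathrm{Re}(\chi\beta_x/t_x)$. The mean square change on redrawing $V_x$ is thus $4|\beta_x|^2/t_x$. Since $|\beta_x|\le t_x/4$,

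$$\langle(\delta G_1)^2\rangle\le\langle|\beta_x|\rangle\le\tfrac14\langle t_x\rangle. \tag{5}$$

Now choose distinct sites $y_1,\dots,y_K$ of $\Lambda$ uniformly at random, and put $x=y_1$, $x'=y_2$. At *level* $k$ the open sites are $A$ and the probes $Y=\{y_1,\dots,y_k\}$. We descend from level $K$ to level 1, to which (5) refers. Given the history and $x$, the next site closed is uniform among the other probes. So for any quantity $F_x$,

$$\langle F_x\rangle_{k-1}-\langle F_x\rangle_k=\frac1{k-1}\Big\langle\sum_y\langle\delta F_x\rangle_y\Big\rangle_k. \tag{6}$$

For a quantity attached to the pair $x,x'$ the factor is $1/(k-2)$. Sums over $x,x',y$ always run over distinct probes. With $\tau_k=\langle\sqrt{t_x}\rangle_k$ and $D=\tau_K-\tau_1$, we shall prove

$$\langle(\delta G_1)^2\rangle\lesssim\Big[\ln\Big(2+\frac1{D+N_s/K}\Big)\Big]^{-1/6}. \tag{7}$$

The first step is to show that $D$ controls the coupling between individual probes. Put

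$$\alpha=\frac{S_{xy}}{\sqrt{t_y}},\qquad g=\frac{|S_{xy}|^2}{t_xt_y},\qquad\hat g=\min(g,g^2),\qquad\kappa_x=\sum_yt_y\hat g.$$

Then $\kappa_x\le\sum_yt_yg\le1$. Also $|\alpha|^2=t_xg\le1$, so $g|\alpha|^2\le\hat g$ and $|\alpha|^4\le t_x\hat g$. For any vector with $\|f\|\le1$,

$$\sum_yt_y|u_y^\dagger f|^2\le4\|f\|^2,\qquad\sum_yt_yg\,|u_y^\dagger f|^2\le3\kappa_x^{1/2}. \tag{8}$$

The first bound holds because $S$ without its diagonal has norm at most 2. In the second, terms with $g>1$ sum to at most $\kappa_x$, and the Cauchy-Schwarz inequality bounds the rest.

Closing $y$ gives $\delta t_x=-2\,\mathrm{Re}(r_x^*\chi\alpha^2)-|\chi|^2|\alpha|^4$, with mean $-t_y|\alpha|^4$. Therefore

$$-2\sqrt{t_x}\,\langle\delta\sqrt{t_x}\rangle_y=\langle(\delta\sqrt{t_x})^2\rangle_y+t_y|\alpha|^4\gtrsim\frac{t_y|\alpha|^4}{t_x+|\alpha|^2}\ge\tfrac12t_xt_y\hat g.$$

The middle inequality is immediate if $t_x+|\alpha|^2\ge1/4$. Otherwise (4) gives $\langle(\delta t_x)^2\rangle_y\ge t_y|\alpha|^4/2$, while $(\sqrt{t_x}+\sqrt{t_x'})^2\le4t_x+8|\alpha|^2$.

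In the other direction, $(\delta\sqrt{t_x})^2$ is at most $\|\delta v_x\|^2$ and at most $(\delta t_x)^2/t_x$. We obtain

$$\frac{\langle t_x\kappa_x\rangle_k}{k-1}\lesssim\tau_k-\tau_{k-1},\qquad\sum_y\langle(\delta\sqrt{t_x})^2\rangle_y\le4t_x\kappa_x. \tag{9}$$

The second step shows that the contacts take over from the probes within a bounded range of $\ln k$, on average. Split $t_x=a_x+h_x$ into the weights of $v_x$ on $A$ and on $Y$, and put $j_x=a_xh_x/t_x$. Let $p$ minimize $\frac12\sum|S_{ij}|^2(p_i-p_j)^2$ with $p=\varphi$ on $A$, taking $p=0$ on probes disconnected from $A$. These *floating voltages* lie in $[0,1]$. Extend $\varphi$ by zero to $Y$ and define

$$W_x=\sum_y|S_{xy}|^2(p_x-p_y)^2,\qquad P_{yx}=v_y^\dagger\varphi v_x,\qquad\Psi_x=\sum_y|P_{yx}|^2.$$

We claim that $\Gamma_x=j_x+W_x+\Psi_x$ obeys

$$\sum_{k=2}^K\frac{\langle\Gamma_x\rangle_k}{k-1}\le C. \tag{10}$$

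For $j$, Eq. (3) gives $\langle\delta a_x\rangle_y=|S_{xy}|^2a_y/t_y$. Hence $\langle a_x\rangle_{k-1}-\langle a_x\rangle_k=\langle j_x\rangle_k/(k-1)$, and these increments sum to at most 1.

For $W$, let $m_x$ be the mean of $\varphi$ over $A$ with weights $|S_{ix}|^2$. Up to a constant, the minimized form is $\sum_x[a_x(p_x-m_x)^2+W_x/2]$. Use the trial values $p_x=a_xm_x/t_x$ and the bound $(p_x-p_y)^2\le p_x^2+p_y^2$. The form is then at most $\sum_x(a_xh_x^2+h_xa_x^2)/t_x^2=\sum_xj_x$. So $\langle W_x\rangle_k\le2\langle j_x\rangle_k$.

For $\Psi$, write $u=u_y$, and let $\alpha',g',\hat g'$ refer to the pair $x',y$. Then

$$\delta P_{x'x}=\chi\alpha\,v_{x'}^\dagger\varphi u+\chi^*\alpha'^*u^\dagger\varphi v_x+|\chi|^2\alpha'^*\alpha\,u^\dagger\varphi u.$$

We have $\sum_x|\alpha|^2=h_y/t_y$ and $\|\varphi u\|^2\le u^\dagger\varphi u\le a_y/t_y$. The off-diagonal part of $P$ has norm at most 2. It follows that $\sum_{x,x'}\langle\delta|P_{x'x}|^2\rangle_y\lesssim j_y$. Thus $\Pi_k=\langle|P_{x'x}|^2\rangle_k=\langle\Psi_x\rangle_k/(k-1)$ satisfies

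$$\Pi_{k-1}-\Pi_k\lesssim\frac{\langle j_x\rangle_k}{(k-1)(k-2)},\qquad\Pi_K\le\frac1{K-1}.$$

Summation by parts gives $\sum_k\Pi_k\le C$, which proves (10).

The third step shows that $\beta_x$ stays small over a bounded range of $\ln k$. Fix a level $m$, take its floating voltages $p$, and keep them fixed at lower levels. Put

$$q=p-p_x,\qquad w_x=qv_x,\qquad\epsilon_x=u_x^\dagger qu_x,\qquad\pi_{xy}=u_y^\dagger w_x,\qquad b_x=w_x^TS^\dagger w_x.$$

At level $m$ all $\epsilon_x$ vanish. At every level $Q(v_x)=w_x-\epsilon_xv_x$, so $|\beta_x-b_x|\le2t_x|\epsilon_x|$. The $w_x$ are columns of $pS-Sp$, which has norm at most 1, so $\sum_x|\pi_{xy}|^2\le1$.

Let $I$ be the indicator of an event determined by $x$ and the history at level $m$. For $M\ge2$ put $D_m=\tau_m-\tau_{\lceil m/M\rceil}$. We claim that for $m/M\le k\le m$,

$$\langle I|\beta_x|^4\rangle_k\lesssim\Omega+M^CD_m,\qquad\Omega=\langle I\|w_x\|^6\rangle_m. \tag{11}$$

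We bound $\epsilon$, $\pi$ and $b$ in turn. The first two need an elementary expansion. Let $(s,n)$ be $(2,4)$ or $(1,6)$. Let $Z=t^{s/2}\xi$ and $F=t|\xi|^n$, with $|\xi|,|\xi'|\le1$, and put $\omega=\min(1,|\delta Z|/t^{s/2})$. Then

$$\begin{aligned}\delta F\le{}&n\,t^{1-s/2}|\xi|^{n-2}\mathrm{Re}(\xi^*\delta Z)-(ns/2-1)|\xi|^n\delta t\\&+Ct\big(|\xi|^{n-2}\omega^2+\omega^n\big)+C\big(|\xi|^2+|\xi'|^2\big)(\delta\sqrt t)^2.\end{aligned}\tag{12}$$

To check this, scale to $t=1$. If $|\delta t|\le1/2$, then $|\delta Z|\lesssim\omega$, and (12) is Taylor's formula in $(Z,t)$. Otherwise $1+t'\lesssim(\delta\sqrt t)^2$, and the last term dominates both the new value of $F$ and the linear terms.

We abbreviate $\zeta=|\chi|^2+t_y$, so that $\zeta\le5$ and $\langle\zeta\rangle_y=2t_y$. For $0\le c\le1$ one has $\min(1,\zeta^2g^2c^2)\le5\zeta\hat gc$. Errors will be measured by

$$\theta_x^4=\kappa_x+\sum_yt_yg\,\epsilon_y^4,\qquad\Theta_k=\langle t_x\theta_x^4\rangle_k\le\langle t_x\kappa_x\rangle_k+\langle t_x\epsilon_x^4\rangle_k,$$

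where we used $\sum_xt_xg\le1$. Finally, put $\mu=u^\dagger qu=q_y+\epsilon_y$.

For $\epsilon$, apply (12) with $(s,n)=(2,4)$ to $Z=t_x\epsilon_x$. From (3),

$$\delta Z=2\,\mathrm{Re}(\chi^*\alpha^*\pi_{xy})+|\alpha|^2(|\chi|^2\mu-t_yq_y),\qquad\langle\delta Z\rangle_y=t_xt_yg\,\epsilon_y.$$

Thus $\omega^2\lesssim\zeta g|\pi_{xy}|^2/t_x+\zeta\hat g$ and $\omega^4\lesssim\zeta\hat g$. Using (9), and (8) with $f=w_x/\sqrt{t_x}$,

$$\sum_y\langle\delta(t_x\epsilon_x^4)\rangle_y\lesssim t_x\big(|\epsilon_x|^3\theta_x+\epsilon_x^2\theta_x^2+\theta_x^4\big)\lesssim t_x\epsilon_x^4+t_x\theta_x^4.$$

We iterate (6) from the value zero at level $m$. Since $\prod_{k'=k+1}^m[1+C/(k'-1)]\le M^C$, Eq. (9) gives

$$\langle t_x\epsilon_x^4\rangle_k+\sum_{k'=k+1}^m\frac{\Theta_{k'}}{k'-1}\lesssim M^CD_m. \tag{13}$$

For $\pi$, apply (12) with $(s,n)=(1,6)$ to $Z=v_{x'}^\dagger w_x$ and $t=t_{x'}$, so that $F=t_{x'}|\pi_{xx'}|^6$. Now

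$$\begin{aligned}\delta Z={}&\chi\alpha\,v_{x'}^\dagger qu+\chi^*\alpha'^*(\pi_{xy}-\alpha'^*q_{x'}S_{xx'})\\&+\alpha'^*\alpha\big[|\chi|^2(\mu-|\alpha'|^2q_{x'})-t_yq_y\big].\end{aligned}$$

Its mean is $t_y\alpha'^*\alpha(\epsilon_y-|\alpha'|^2q_{x'})$. By Cauchy-Schwarz, $\sum_y|\langle\delta Z\rangle_y|\lesssim\sqrt{t_{x'}}\,\theta_{x'}$. With $3c=|\pi_{xy}|^2+|\alpha|^2+|\alpha'S_{xx'}|^2$ we also have

$$\omega^2\lesssim\zeta g'c+\zeta|\alpha|^2|u^\dagger qu_{x'}|^2,\qquad\omega^6\lesssim\zeta\hat g'c+\zeta|\alpha|^4|u^\dagger qu_{x'}|^2.$$

From (8) and $\sum_xc\le1$,

$$\sum_y\langle\omega^2\rangle_y\lesssim\theta_{x'}^2+t_x\theta_x^2,\qquad\sum_{x,x',y}t_{x'}\langle\omega^6\rangle_y\lesssim\sum_xt_x\kappa_x.$$

The two terms of (12) containing $\delta t$ and $\delta\sqrt t$ also sum to at most $C\sum_xt_x\kappa_x$. This follows from (9), because $\sum_x|\pi_{xx'}|^2\le1$ both before and after the closing. By Young's inequality the remaining terms, summed over $y$, are at most

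$$\tfrac14F+Ct_{x'}|\pi_{xx'}|^2(\theta_{x'}^4+t_x\theta_x^4).$$

The second part sums over $x,x'$ to at most $C\sum_xt_x\theta_x^4$. Hence

$$\langle IF\rangle_{k-1}\le\Big[1+\frac1{4(k-2)}\Big]\langle IF\rangle_k+\frac{C\,\Theta_k}{(k-1)(k-2)}.$$

Put $X=\sum_yt_y|\pi_{xy}|^6$. Then $\langle IX\rangle_k=(k-1)\langle IF\rangle_k$ and $\langle IX\rangle_m\le4\Omega$. Iterating and using (13),

$$\langle IX\rangle_k\lesssim(k/m)^{3/4}\,\Omega+M^CD_m. \tag{14}$$

For $b$, write $\pi=\pi_{xy}$ and $\tilde\pi=u^TqS^\dagger w_x$. Substitution of (3) gives

$$\begin{aligned}\delta b_x={}&2\alpha(\chi\tilde\pi-t_yq_y\pi)+\chi^*(\pi+\chi\alpha\mu)^2\\&+\alpha^2\big[\chi^2(qu)^TS^\dagger(qu)-2\chi t_yq_y\mu-t_yr_y^*q_y^2\big].\end{aligned}$$

On averaging with (4), everything cancels except a multiple of $\epsilon_y$:

$$\langle\delta b_x\rangle_y=t_y\epsilon_y\big[2\alpha\pi+r_y^*\alpha^2(\mu+q_y)\big]. \tag{15}$$

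This cancellation is the reason for starting from floating voltages. From (8) and Cauchy-Schwarz,

$$\sum_y|\langle\delta b_x\rangle_y|\lesssim\sqrt{t_x}\,\theta_x,\qquad\sum_y\langle|\delta b_x|^2\rangle_y\lesssim t_x\theta_x^2+X^{1/2},\qquad\sum_y\langle|\delta b_x|^4\rangle_y\lesssim t_x\theta_x^4+X.$$

Expanding $|b_x+\delta b_x|^4$ and applying Young's inequality, we find for any $0<\nu\le1$

$$\sum_y\langle\delta|b_x|^4\rangle_y\le\nu|b_x|^4+C\nu^{-3}(t_x\theta_x^4+X).$$

Take $\nu=(k/m)^{1/8}$. The sums over $2\le k\le m$ of $\nu/(k-1)$ and of $\nu^{-3}(k/m)^{3/4}/(k-1)$ are bounded. Initially $\langle I|b_x|^4\rangle_m\le\Omega$. Equations (6), (13) and (14) then give $\langle I|b_x|^4\rangle_k\lesssim\Omega+M^CD_m$. Together with (13) this proves (11).

The fourth step shows that little changes once the contacts have taken over. At a level $\ell$, let $v_A$ be the part of $v_x$ on $A$, and put $f=Q(v_A)=(\varphi-m_x)v_A$. Whatever the probe voltages, $|\beta_x-f^TS^\dagger f|\le6\sqrt{h_x}$.

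As the remaining probes close, $v_A$ is a martingale and $t_x$ decreases on average. So the mean square change of $v_A$ is at most $h_x$. With $f$ held fixed, $S_{AA}^\dagger f$ is a martingale of norm at most $\|f\|$. Its mean square change is at most

$$\|f\|^2-\|S_{AA}^\dagger f\|^2=\sum_{y\ne x}\Big|P_{yx}+m_x\sum_{i\in Y}S_{iy}^*S_{ix}\Big|^2\le2\Psi_x+8h_x.$$

Here we used $v_x^\dagger f=0$ and the orthogonality of the columns of $S$. Conditionally on the history at level $\ell$, therefore,

$$\big\langle|\beta_x(1)-\beta_x(\ell)|\big\rangle\lesssim\sqrt{h_x+\Psi_x}. \tag{16}$$

We can now assemble (7). From each block $2^n\le k<2^{n+1}$ contained in $[1,K]$ select a level minimizing $\langle\Gamma_x\rangle_k$, and select $K$ as well. Successive selected levels differ by a factor of at most 4. By (10), their values of $\langle\Gamma_x\rangle_k$ have a bounded sum.

Fix $0<\lambda\le1$ and an integer $T\ge1$. Call a selected level *late* if $h_x+\Psi_x\le\lambda$. Call it *early* if it is not late and $a_x+W_x\le\lambda$. Level 1 is always late. We have $\min(a_x+W_x,h_x+\Psi_x)\le2\Gamma_x$, and $\|w_x\|^2\le a_x+W_x$ for floating voltages. So the mean number of selected levels that are neither early nor late is at most $C/\lambda$. Likewise, if $I$ indicates that $m$ is early, the quantities $\Omega$ in (11) sum over the selected $m$ to at most $C\lambda^2$.

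The block $S_{AY}$ is a contraction that factors through the hopping between $\Lambda$ and $A$. Its rank is at most $N_s$, so $\langle a_x\rangle_K\le N_s/K$. We set aside three events:

- $a_x+W_x>\lambda$ at level $K$. This has probability at most $3N_s/(K\lambda)$.
- More than $T$ selected levels are neither early nor late. This has probability at most $C/(\lambda T)$.
- Level $K$ is late and has $a_x+W_x\le\lambda$. Then $t_x\le2\lambda$, and the contribution to $\langle|\beta_x|\rangle_1$ is at most $2\lambda$.

Outside these events $K$ is early. Let $\ell$ be the highest late level. It is a stopping time, so (16) applies. It is also one of the $T+1$ selected levels following some early level $m$, so $m/\ell\le M=4^{T+1}$. We bound the fourth moment of $\beta_x(\ell)$ by summing (11) over all such pairs $m,\ell$. Since $\sum_mD_m\lesssim TD$,

$$\langle|\beta_x|\rangle_1\lesssim\frac{N_s}{K\lambda}+\frac1{\lambda T}+\sqrt\lambda+\big(T\lambda^2+C^TD\big)^{1/4}.$$

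Take $\lambda=T^{-5/6}$, and let $T$ be a sufficiently small multiple of $\ln[1/(D+N_s/K)]$. With (5) this proves (7). When $D+N_s/K$ is not small, (7) is trivial.

It remains to show that $D\to0$. For a finite set $\Lambda'$ not containing the origin, let $\tau(\Lambda')$ be $\langle\sqrt{t_0}\rangle$ with exactly $\Lambda'$ closed. By the first step it does not increase as $\Lambda'$ grows. Its infimum $\tau_\infty$ is therefore approached by large punctured balls. Translation invariance gives $\tau_1\ge\tau_\infty$.

Choose $K=\lceil\sqrt{NN_s}\rceil$, so that both $N_s/K$ and $K/N$ tend to zero. With probability tending to one, a ball of any fixed radius about $x$ lies in $\Lambda$ and contains no other probe. Hence $\limsup\tau_K\le\tau_\infty$ and $D\to0$. Since $D$ does not depend on $\varphi$, this completes the proof of (2).

We next turn to the rate of decay. In a metal, UCF alone enforce the length dependence found in Ref. [2] as an upper bound, up to a logarithm. Consider a box of $N\ge2$ sites with a fixed $H_0$, where $\|H_0-E\|\le J$, and independent real $V_x$ of *any* distribution. Give every site a dephasing width $\eta\le J$, so that $R=(H-E-i\eta)^{-1}$ and $S=1+2i\eta R$. Let the sum in (1) run over the box. For a linear voltage profile this is the Kubo conductance. Then

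$$\langle(\delta G_1)^2\rangle\lesssim\frac{J\ln N}{\eta N}\,\mathrm{Var}\,G+N^{-2}. \tag{17}$$

To prove this, put $U=1+2iJ(H_0-E-i\eta-iJ)^{-1}$, and let $z$ be the diagonal unitary matrix $(V+iJ)/(V-iJ)$. Then $\|U\|^2\le1-4\eta/5J$ and

$$R=\frac{1-U}{2iJ}\sum_{n\ge0}(zU)^n(z-1).$$

Keep the first $n_0=\lceil(5J/\eta)\ln N\rceil$ terms. This changes $S$ by at most $10N^{-2}$ in norm, and $G$ by at most $C/N$. The truncated $G$ is a sum of terms that each involve at most $2n_0$ energies.

We now use the standard bound of sensitivity by degree. Decompose $G=\sum_BG_B$ into orthogonal components labelled by sets $B$ of sites [9]. The components with $|B|>2n_0$ have total mean square at most $C/N^2$. Hence

$$N\langle(\delta G_1)^2\rangle=2\sum_B|B|\langle G_B^2\rangle\le4n_0\,\mathrm{Var}\,G+C/N,$$

which is (17).

For a diffusive coherent cube, $N=L_\phi^3$ and $\eta\propto L_\phi^{-2}$. A bounded variance then gives $\langle(\delta G_1)^2\rangle=O(\ln L_\phi/L_\phi)$. Conversely, a saturated $\delta G_1$ would require a variance growing at least as $L_\phi/\ln L_\phi$.

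At the transition, a rate follows from (5). Write $R_{xx}=1/(V_x-\Sigma)$ and $\rho_x=\mathrm{Im}\,R_{xx}$. Then $t_x=4\gamma\,\mathrm{Im}\,\Sigma/|\Sigma+i\gamma|^2$, which is at most $8\gamma\rho_x$ whenever $|V_x|\le\gamma$. That event has probability $1/2$ and is independent of $t_x$, so

$$\langle(\delta G_1)^2\rangle\lesssim\big\langle\sqrt{\gamma\rho_x}\big\rangle. \tag{18}$$

If one accepts the usual multifractal scaling of the local density of states [13], the right side decays as $L^{-\Delta_{1/2}}$, with $\Delta_{1/2}$ close to $1/4$ in 3D [14]. This scaling is not used in proving (2), (17) or (18).

These results bear on the interpretation of Ref. [5]. The noise there was used to estimate the product of $\langle(\delta G_1)^2\rangle$ and the density of active scatterers. The values were $2\times10^{23}$ and $6\times10^{23}\,(e^2/h)^2\,\mathrm m^{-3}$. Dividing by the full dopant density gives $0.02$ and $0.06\,(e^2/h)^2$, about twice the perturbative bounds quoted there. The inference of saturation thus rests on the separate estimate that only a few percent of the dopants are active.

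We have not evaluated the constants, so we do not exclude a large value at the finite $L_\phi/l$ of that experiment. Equation (2) also assumes non-interacting electrons, zero magnetic field and prescribed reservoir voltages. Samples enclosed by insulating walls obey (7), but we have not shown that $D\to0$ for them. It should fail for the nearly closed grains of Ref. [4].

In conclusion, we have proved that in the Anderson model with a Lorentzian component the sensitivity of the conductance to one scatterer vanishes as the coherent region grows. Neither phase coherence in three dimensions nor the Anderson transition can keep it at $e^2/h$. A saturation that persists as $L_\phi$ increases would point to physics outside this model, such as electron interactions or the joint motion of many scatterers.

---

[1] B. L. Altshuler, JETP Lett. **41**, 648 (1985); P. A. Lee and A. D. Stone, Phys. Rev. Lett. **55**, 1622 (1985).

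[2] S. Feng, P. A. Lee and A. D. Stone, Phys. Rev. Lett. **56**, 1960 (1986); B. L. Altshuler and B. Z. Spivak, JETP Lett. **42**, 447 (1985).

[3] S. Feng and J.-L. Pichard, Phys. Rev. Lett. **67**, 753 (1991).

[4] V. I. Fal'ko, arXiv:cond-mat/9503095.

[5] A. Ghosh and A. K. Raychaudhuri, *Universal conductance fluctuations in three dimensional metallic single crystals of Si*, Phys. Rev. Lett. **84**, 4681 (2000).

[6] OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026).

[7] Y. Gao, arXiv:2612.44282.

[8] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[9] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981). A square integrable function of independent variables is an orthogonal sum of components $G_B$, each depending only on the variables in $B$ and having zero mean in each of them. Consequently its variance is at most half the sum of the mean square changes on redrawing one variable.

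[10] M. Büttiker, Phys. Rev. B **33**, 3020 (1986).

[11] S. Pilgram, P. Samuelsson, H. Förster and M. Büttiker, arXiv:cond-mat/0512276.

[12] C. Sabot, arXiv:2611.27863.

[13] A. D. Mirlin, Y. V. Fyodorov, A. Mildenberger and F. Evers, arXiv:cond-mat/0603378.

[14] A. Rodriguez, L. J. Vasquez, K. Slevin and R. A. Römer, arXiv:1107.5736.
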